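\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\et}{{\acute{e}t}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Sm}{\mathcal{S}\mathrm{m}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{\'Etale motivic spaces at the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
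\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We determine the $p$-primary behavior of unstable \'etale motivic homotopy theory at the points of the base where $p$ is not invertible.
Theorem \ref{thm:main} shows that for any scheme $S$ and any \'etale motivic space $X$, the fibers of $X(S) \to X(S[1/p])$ have uniquely $p$-divisible higher homotopy groups.
No connectivity, nilpotence or finiteness is assumed.
Theorem \ref{thm:constant} identifies the motivic localization of a constant sheaf in characteristic $p$ with a plus construction.
Theorem \ref{thm:sullivan} shows that both statements are false without hypercompletion.

Theorem \ref{thm:main} is an unstable form of the $p$-periodicity theorem of Bachmann and Hoyois \cite[Theorem A.1]{BH}, whose linear precursors are in \cite{Voe,CD}.
It complements the unstable rigidity theorem of Mattis \cite{Mat}, in which $p$ is invertible on the base.
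These results fall short of the main open problem on unstable rigidity, the Friedlander--Milnor conjecture \cite{Milnor}, about which we prove nothing.

\subsection*{Notation and conventions}
We fix a prime $p$.
For a scheme $U$, we write $U[1/p]$ for the open locus where $p$ is invertible and $U_0$ for $U \times \Spec \F_p$.

By a \emph{hypersheaf} over $S$ we mean a hypercomplete \'etale sheaf of spaces on $\Sm_S$.
Its \emph{stalks} are taken at geometric points of smooth $S$-schemes; they detect equivalences.
The $\A^1$-invariant hypersheaves form the category $\Spc_\et^\wedge(S)$, and $L$ is the localization onto it.
We write $\Spc_\et(S)$ for the category of $\A^1$-invariant \'etale sheaves that are not required to be hypercomplete.

The constant hypersheaf on a space $Y$ is denoted $\ul Y$.
We put $M_n = S^n \cup_p e^{n+1}$ and $M = M_1$.
A \emph{$p$-torsion} group is one in which the order of every element is a power of $p$.
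For higher topos theory we follow \cite{HTT}.

\section{Null spaces}
Let $P$ be a pointed connected space.
A space $Y$ is \emph{$P$-null} if $Y \to \Map(P,Y)$ is an equivalence.
This means that $\Map_*(P,(Y,y))$ is contractible for every $y \in Y$.

\begin{prop} \label{prop:null}
Let $Y$ be a space.
\begin{enumerate}
\item $Y$ is $M$-null if and only if, at every base point, $\pi_1 Y$ has no element of order $p$ and $\pi_i Y$ is uniquely $p$-divisible for $i \ge 2$.
\item If $Y$ is $M_2$-null and $B\Z/p$-null, then $Y$ is $M$-null.
\end{enumerate}
\end{prop}
\begin{proof}
We may take $Y$ pointed and connected.
The space $\Map_*(M_n,Y)$ is the fiber of the $p$-th power map of $\Omega^n Y$.
It is thus contractible if and only if $\pi_n Y$ has no element of order $p$ and $p$ is bijective on $\pi_i Y$ for $i>n$.
The case $n=1$ is (1).

Under the hypotheses of (2), the case $n=2$ leaves two things to show: that $\pi_2 Y/p = 0$, and that $\pi_1 Y$ has no element of order $p$.
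Let $\tilde Y$ be the universal cover.
Then $\Map_*(B\Z/p,\tilde Y)$ is a union of components of $\Map_*(B\Z/p,Y)$, so it is contractible.
The group $\Z/p$ has no higher cohomology with coefficients in a module on which $p$ is invertible.
Obstruction theory therefore gives
\[ * = \pi_0\Map_*(B\Z/p,\tilde Y) \cong H^2(\Z/p,\pi_2 Y) \cong \pi_2 Y/p. \]
Now $p$ is invertible on $\pi_i Y$ for all $i \ge 2$, and the same argument gives
\[ * = \pi_0\Map_*(B\Z/p,Y) \cong \mathrm{Hom}(\Z/p,\pi_1 Y). \qedhere \]
\end{proof}

\section{Unstable $p$-periodicity}
\begin{thm} \label{thm:main}
Let $S$ be a scheme and $X \in \Spc_\et^\wedge(S)$.
Then every fiber of
\[ X(S) \to X(S[1/p]) \]
is $M$-null.
In other words, its fundamental groups have no element of order $p$ and its higher homotopy groups are uniquely $p$-divisible.
\end{thm}

The theorem applies equally with any smooth $S$-scheme in place of $S$, by restricting $X$.

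\begin{cor} \label{cor:charp}
Let $S$ be an $\F_p$-scheme.
Then $X(U)$ is $M$-null for all $X \in \Spc_\et^\wedge(S)$ and $U \in \Sm_S$.
In particular $L\ul M \simeq *$.
\end{cor}
\begin{proof}
We have $U[1/p]=\emptyset$ and $X(\emptyset)=*$.
Also $\Map(\ul M,X) \simeq \Map(M,X(S))$.
\end{proof}

\begin{cor} \label{cor:modp}
Let $S$ be a scheme, $X \in \Spc_\et^\wedge(S)$ and $x \in X(S)$.
For $n \ge 2$, restriction is an equivalence
\[ \Map_*(M_n,X(S)) \simeq \Map_*(M_n,X(S[1/p])). \]
\end{cor}
\begin{proof}
For $n=1$, the fiber of this map over the base point is contractible by Theorem \ref{thm:main}.
Take loops $n-1$ times.
\end{proof}

Let $\mathcal T(S) \subset \Spc_\et^\wedge(S)_*$ be the category of \emph{$p$-torsion motivic spaces}, that is, the full subcategory generated under colimits by the objects $L(\ul M_2 \wedge U_+)$ with $U \in \Sm_S$.

\begin{cor}
For any scheme $S$, the open immersion $j: S[1/p] \to S$ induces an equivalence $j_\#: \mathcal T(S[1/p]) \to \mathcal T(S)$.
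\end{cor}
\begin{proof}
The functor $j_\#$ preserves colimits, and it is fully faithful because $j^*j_\# \simeq \mathrm{id}$.
By Corollary \ref{cor:modp}, the map $\ul M_2 \wedge U[1/p]_+ \to \ul M_2 \wedge U_+$ is an $L$-equivalence.
Thus all generators of $\mathcal T(S)$ are in the image.
\end{proof}

\begin{rmk}
Let $E$ be an $\A^1$-invariant hypersheaf of spectra.
Applying Theorem \ref{thm:main} to $\Omega^\infty\Sigma^n E$ for all $n$ gives $E(S)/p \simeq E(S[1/p])/p$.
For $S$ over $\F_p$ this is \cite[Theorem A.1]{BH}, which is not used below.
\end{rmk}

Call a hypersheaf $F$ \emph{supported at $p$} if $F(U) \simeq *$ for every smooth $S[1/p]$-scheme $U$.
Equivalently, its stalks at points of characteristic $\ne p$ are contractible.
Call a pointed hypersheaf \emph{admissible} if it is supported at $p$ and its stalks are simply connected with $p$-torsion homotopy groups.
The main step towards Theorem \ref{thm:main} is the following.

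\begin{thm} \label{thm:contractible}
Over any scheme $S$, an admissible hypersheaf $E$ satisfies $LE \simeq *$.
\end{thm}

The proofs rest on three standard facts.

(1) Let $U$ be affine and $A$ a $p$-torsion abelian sheaf on $U_\et$ that vanishes on $U[1/p]$.
Then the groups $H^r(U,A)$ are $p$-torsion, and they vanish for $r \ge 2$.
Indeed $H^r(U,A) = H^r(U_0,A|_{U_0})$, and affine noetherian $\F_p$-schemes have $p$-cohomological dimension at most $1$ \cite[X.5.1]{SGA4}.
The general case follows by passing to the limit.

(2) Let $F$ be supported at $p$, let $T \in \Sm_S$, and write $i: T_0 \to T$ for the inclusion.
Then $F|_{T_\et} \simeq i_*F_0$, where $F_0$ is the hypercomplete pullback of $F|_{T_\et}$ to $(T_0)_\et$.
This is checked on stalks.
Both sides are contractible at points of $T[1/p]$, and at a point of $T_0$ the restrictions of \'etale neighborhoods in $T$ are cofinal among \'etale neighborhoods in $T_0$.
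Thus $F(V) \simeq F_0(V_0)$ for every \'etale $T$-scheme $V$.

(3) Put $(\Sing E)(U) = |E(U \times \Delta^\bullet)|$, where $\Delta^\bullet$ is the algebraic cosimplicial simplex.
This presheaf is $\A^1$-invariant, and $E \to \Sing E$ is an $\A^1$-equivalence \cite[\S2.3]{MV}.
Let $a$ denote hypersheafification, and define
\[ E_0=E, \qquad E_{\alpha+1} = a\Sing E_\alpha, \qquad E_\lambda = a\colim_{\alpha<\lambda}E_\alpha \quad (\lambda \text{ a limit ordinal}). \]
Choose a regular cardinal $\kappa$ such that hypersheaves are closed under $\kappa$-filtered colimits of presheaves.
Then $E_\kappa$ is also the presheaf colimit of the $\Sing E_\alpha$ for $\alpha<\kappa$.
It is therefore $\A^1$-invariant, and $LE \simeq E_\kappa$.

\medskip
The first lemma is a relative version of the observation of Morel and Voevodsky that $B\Z/p$ is $\A^1$-contractible in characteristic $p$ \cite[\S4.3]{MV}.

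\begin{lem} \label{lem:AS}
If $F \in \Spc_\et^\wedge(S)$ is supported at $p$, then $F(U)$ is $B\Z/p$-null for every $U \in \Sm_S$.
\end{lem}
\begin{proof}
Let $W \subset \A^1_U$ be the open subscheme on which $px^{p-1}-1$ is invertible.
It contains $\A^1_{U_0}$, so $F(\A^1_U) \simeq F(W)$ by (2).
By $\A^1$-invariance, $F(U) \to F(W)$ is an equivalence.

Now put $T = \A^1_U$ and consider the \'etale $U$-morphism $W \to T$, $x \mapsto x^p-x$.
Both $F(U) \to F(T)$ and $F(U) \to F(W)$ are equivalences, hence so is $F(T) \to F(W)$.
By (2), this is the map $F_0(T_0) \to F_0(W_0)$.
The morphism $W_0 \to T_0$ is the Artin--Schreier $\Z/p$-torsor.
So $F_0(T_0) \to F_0(W_0)$ is an equivariant equivalence, with trivial action on the source.
Descent now gives
\[ F_0(T_0) \simeq F_0(W_0)^{h\Z/p} \simeq \Map(B\Z/p,F_0(T_0)), \]
and the composite is the inclusion of the constant maps.
Since $F_0(T_0) \simeq F(U)$, we are done.
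\end{proof}

\begin{lem} \label{lem:sections}
Let $E$ be admissible with $(n-1)$-connected stalks, where $n \ge 2$.
Let $A = \pi_n E$ be its $n$-th homotopy sheaf, and let $U \in \Sm_S$ be affine.
\begin{enumerate}
\item The space $E(U)$ is connected and $\tilde H_*(E(U),\Z[1/p]) = 0$.
\item The natural map $\pi_{n-1}E(U) \to H^1(U,A)$ is bijective, and $\pi_n E(U) \to H^0(U,A)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Write $A_m = \pi_m E$.
By fact (1), the space $K(A_m,m)(U)$ has homotopy only in degrees $m-1$ and $m$, where it is $H^1(U,A_m)$ and $H^0(U,A_m)$.
Similarly $K(A_m,m+1)(U)$ is connected.

Since $E$ is pointed and simply connected, $\tau_{\le m}E$ is the fiber of a map $\tau_{\le m-1}E \to K(A_m,m+1)$.
Hence every fiber of $(\tau_{\le m}E)(U) \to (\tau_{\le m-1}E)(U)$ is equivalent to the $(m-2)$-connected space $K(A_m,m)(U)$.

Put $E' = \lim_m \tau_{\le m}E$.
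It follows that $E'(U) \to (\tau_{\le m}E)(U)$ has $(m-1)$-connected fibers, for every $m$ and every affine $U$.
The same then holds on stalks, so $E \to E'$ is an equivalence on stalks.
Both are hypersheaves, whence $E \simeq E'$.

Taking $m=n$, we find that $E(U) \to K(A,n)(U)$ has $(n-1)$-connected fibers.
This proves the second assertion.
It also shows that $E(U)$ is connected with abelian fundamental group.
All homotopy groups of $E(U)$ are $p$-torsion, since each is reached at a finite stage of the tower.
Thus the universal cover of $E(U)$ and $B\pi_1E(U)$ are $\Z[1/p]$-acyclic, and so is $E(U)$.
\end{proof}

The idea of controlling $\Sing$ by means of fact (1) is taken from \cite[Lemma A.2]{BH}.
For spaces the construction has to be iterated, and the point is that no connectivity is lost on stalks.

\begin{lem} \label{lem:preserve}
If $E$ is admissible, then so is $LE$.
\end{lem}
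\begin{proof}
Admissibility is a condition on stalks which is stable under filtered colimits.
By (3), it suffices to examine the stalks of $\Sing E$.

The stalk at a geometric point $u$ is $|Y_\bullet|$, where
\[ Y_m = \colim_U E(U \times \Delta^m) \]
and $U$ runs through the affine \'etale neighborhoods of $u$.
If $u$ has characteristic $\ne p$, then all $Y_m$ are contractible.
In general, Lemma \ref{lem:sections} shows that each $Y_m$ is pointed, connected and $\Z[1/p]$-acyclic.
Hence so is $|Y_\bullet|$, and its fundamental group is a quotient of $\pi_1Y_0$.
But $Y_0$ is a stalk of $E$, so $|Y_\bullet|$ is simply connected.
A simply connected $\Z[1/p]$-acyclic space has $p$-torsion homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
By Lemma \ref{lem:preserve}, we may assume that $E$ is $\A^1$-invariant.
Suppose that it is not contractible.
Let $A = \pi_n E$ be its lowest nonzero homotopy sheaf.

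Let $U$ be affine.
Lemma \ref{lem:sections}(2) and the invariance of $E$ show that $H^1(U,A) \to H^1(\A^1_U,A)$ is bijective and that $H^0(U,A) \to H^0(\A^1_U,A)$ is surjective.
The latter map is also injective, because of the zero section.
Thus $K(A,1)$ is $\A^1$-invariant on affine schemes, and so on all of $\Sm_S$ by hyperdescent.

Since $K(A,1)$ is supported at $p$, Lemma \ref{lem:AS} and the fact that $K(A,1)(U)$ is $1$-truncated give
\[ \mathrm{Hom}(\Z/p,A(U)) \cong \pi_0\Map_*(B\Z/p,K(A,1)(U)) = *. \]
For affine $U$ the group $A(U)$ is $p$-torsion, so it vanishes.
This contradicts $A \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x \in X(S[1/p])$.
For $U \in \Sm_S$, let $F(U)$ be the fiber of $X(U) \to X(U[1/p])$ over the restriction of $x$.
Then $F$ is an $\A^1$-invariant hypersheaf supported at $p$, and we have to show that $F(S)$ is $M$-null.
It is $B\Z/p$-null by Lemma \ref{lem:AS}.
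By Proposition \ref{prop:null}, it remains to show that it is $M_2$-null.

A point $y \in F(S)$ makes $F$ a pointed hypersheaf.
Let $Q$ be the cofiber of
\[ \ul M_2 \wedge S[1/p]_+ \to \ul M_2. \]
The stalks of $Q$ are $M_2$ at points of characteristic $p$ and contractible elsewhere, so $Q$ is admissible.
Using $F(S[1/p]) \simeq *$ and Theorem \ref{thm:contractible}, we obtain
\[ \Map_*(M_2,(F(S),y)) \simeq \Map_*(Q,F) \simeq \Map_*(LQ,F) \simeq *. \qedhere \]
\end{proof}

\section{Constant sheaves}
Write $Y \to Y^+$ for the $M$-nullification of a space $Y$, that is, the initial map to an $M$-null space.
It is built by repeatedly attaching cones on maps from suspensions of $M$.
It is therefore an isomorphism on $H_*(-,\Z[1/p])$ and surjective on $\pi_1$.
This variant of Quillen's plus construction is studied in \cite{CR}.

The next result shows that Corollary \ref{cor:charp} is sharp: every $M$-null space is the space of global sections of an \'etale motivic space.

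\begin{thm} \label{thm:constant}
Let $k$ be a separably closed field of characteristic $p$.
For every space $Y$ we have
\[ L\ul Y \simeq \ul{Y^+}. \]
In particular, $Y \mapsto \ul Y$ embeds the category of $M$-null spaces fully faithfully into $\Spc_\et^\wedge(k)$.
\end{thm}
\begin{proof}
For $X \in \Spc_\et^\wedge(k)$, the space $X(k)$ is $M$-null by Corollary \ref{cor:charp}.
Since $\Map(\ul Y,X) \simeq \Map(Y,X(k))$, the map $\ul Y \to \ul{Y^+}$ is an $L$-equivalence.
Moreover $\ul Y(k) \simeq Y$.
It thus suffices to prove that $\ul Y$ is $\A^1$-invariant whenever $Y$ is $M$-null.

Affine smooth $k$-schemes of bounded dimension have bounded \'etale cohomological dimension \cite[Corollary 3.29]{CM}.
As in the proof of Lemma \ref{lem:sections}, it follows that $\ul Y \simeq \lim_m \ul{\tau_{\le m}Y}$.
The truncations of $Y$ are $M$-null by Proposition \ref{prop:null}, so we may assume that $Y$ is truncated.

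Sections of truncated sheaves commute with cofiltered limits of affine schemes.
Passing to stalks, we must therefore show that $Y \to \ul Y(T)$ is an equivalence for $T = \A^1_R$, where $R$ is a strict henselization of a smooth $k$-scheme.
The scheme $T$ is connected, normal and noetherian.
In particular we may assume that $Y$ is connected.

First let $Y = BG$, where $G$ has no element of order $p$.
By normality, any $G$-torsor on $T$ is induced from a finite subgroup of $G$ \cite[Theorem 11.1]{AM}.
This subgroup has order prime to $p$.
The torsor is then trivial, by acyclicity of the affine line for finite groups of order prime to $p$ \cite[XV.2]{SGA4}.
Thus $\ul{BG}(T) \simeq BG$.

Next let $A$ be a $\Z[1/p]$-module.
We claim that $H^r(T,A)=0$ for $r>0$.
If $A$ is torsion, this is again \cite[XV.2]{SGA4}.
If $A$ is a $\Q$-vector space, the constant sheaf is the derived direct image of the constant sheaf on the generic point of $T$, because $T$ is normal and higher Galois cohomology is torsion.
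The claim follows in this case too.
A general $A$ is handled by the exact sequence
\[ 0 \to A_{\mathrm{tors}} \to A \to A \otimes \Q \to A \otimes \Q/\Z \to 0. \]
Hence $\ul{K(A,m)}(T) \simeq K(A,m)$ for all $m$.

The functor $Y \mapsto \ul Y(T)$ preserves fiber sequences.
Induction on the Postnikov tower now proves the assertion for the universal cover $\tilde Y$.
The fiber sequence $\tilde Y \to Y \to B\pi_1Y$ then proves it for $Y$.
\end{proof}

\begin{exm}
Let $G$ be a group generated by elements of order $p$.
Then $\pi_1(BG^+)$ is a quotient of $G$ with no element of order $p$, and so is trivial.
Thus $L\ul{BG}$ is constant on a simply connected $\Z[1/p]$-local space with the $\Z[1/p]$-homology of $G$.
For $G = \mathrm{SL}_n(\F_q)$, with $n \ge 3$ and $q$ a power of $p$, \'etale motivic localization therefore performs Quillen's plus construction and inverts $p$.
\end{exm}

\appendix
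\section{The role of hypercompletion}
Without hypercompletion, the constant sheaves on finite complexes undergo no localization at all.

\begin{thm} \label{thm:sullivan}
Let $S$ be a connected regular noetherian scheme and $Y$ a finite-dimensional CW complex.
Then the constant \'etale sheaf on $Y$ is given by $U \mapsto Y^{\pi_0U}$, for $U$ smooth of finite type over $S$.
In particular it is $\A^1$-invariant, and finite-dimensional CW complexes embed fully faithfully into $\Spc_\et(S)$.
\end{thm}

The proof uses Miller's theorem \cite{Mil}: a finite-dimensional CW complex is $BH$-null for every finite group $H$.
Its application to \'etale sheaves is modeled on an example of Wieland \cite[Warning 7.2.2.31]{HTT}.

\begin{proof}
Put $C(U) = Y^{\pi_0U}$.
This presheaf is $\A^1$-invariant, and it is obtained from the constant presheaf by enforcing descent for finite disjoint unions.
So we only need to show that $C$ is an \'etale sheaf.
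By \cite[Theorem B.7.6.1]{SAG}, this amounts to Nisnevich excision together with descent along torsors under finite groups.

Consider a Nisnevich square given by an open subscheme $U \subset X$ and an \'etale map $V \to X$, with $X$ connected.
If $U$ is empty, then $V \cong X$.
Otherwise $U$ is dense in $X$ and $U \times_X V$ is dense in $V$.
All these schemes are regular, so $\pi_0U \cong \pi_0X$ and $\pi_0(U \times_X V) \cong \pi_0V$.
In both cases $C$ takes the square to a cartesian square.

Now let $V \to U$ be a torsor under a finite group $G$, with $U$ connected.
Then $\pi_0V \cong G/H$ for some subgroup $H$.
Miller's theorem gives
\[ C(V)^{hG} \simeq \Map(BH,Y) \simeq Y = C(U). \]

Full faithfulness follows from $C(S) = Y$.
\end{proof}

\begin{cor}
Let $k$ be a field of characteristic $p$.
The constant sheaf on $M$ is an object of $\Spc_\et(k)$ whose space of global sections has fundamental group $\Z/p$.
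Its image in $\Spc_\et^\wedge(k)$ is contractible.
In particular, the localization $\Spc_\et(k) \to \Spc_\et^\wedge(k)$ is not conservative, and Theorems \ref{thm:main} and \ref{thm:constant} fail for $\Spc_\et$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:sullivan} with Corollary \ref{cor:charp}.
\end{proof}

\end{document}
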